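\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A real Kontsevich-type formula and the monotonicity of
Welschinger invariants of the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin conjectured that the Welschinger
invariants of a toric Del Pezzo surface never increase when two real
points of the configuration are replaced by an imaginary conjugate pair.
For the plane this is known to be false. We prove that it is true for
the hyperboloid, in every bi-degree and for any number of imaginary
points. The proof rests on a quadratic recursion for Welschinger
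invariants which contains no complex Gromov--Witten invariants and holds
on all five toric Del Pezzo surfaces.
\end{abstract}

\section{Introduction}

Let $D$ be a divisor class on a real Del Pezzo surface $\Sigma$. Consider
the real rational curves in $|D|$ through a generic real configuration of
$-K_\Sigma\cdot D-1$ points, of which $2m$ are imaginary. Welschinger
\cite{W1} found a signed count $W_{D,m}$ of these curves that does not
depend on the configuration, and so bounds their number from below. This
paper is concerned with the following question: \emph{how does the bound
change when real points become imaginary?}

Itenberg, Kharlamov and Shustin \cite{IKS} studied the toric Del Pezzo
surfaces with their tautological real structure. They proved that
$W_{nD,0}$ is logarithmically equivalent to the number of complex curves.
For ample $D$ they conjectured \cite[Conjecture 6]{IKS} that
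\[
W_{D,0}\ge W_{D,1}\ge W_{D,2}\ge\cdots\ge0,
\]
where only the last term may vanish. They proved the positivity for the
hyperboloid $Q=\PP^1\times\PP^1$, and computed the whole sequence in
bi-degree $(a,2)$.

For the plane both parts of the conjecture turned out to be false.
Negative values were found by Welschinger \cite{W2}, and the tables of
Arroyo, Brugall\'e and L\'opez de Medrano \cite{ABL} show that
$W_{9,12}<W_{9,13}$. The invariants of $Q$ can be computed from Solomon's
relations \cite{HS,Ch,CZ}, but these have terms of both signs. To our
knowledge, the monotonicity for $Q$ has remained open. We prove it.

\begin{theorem}\label{main}
Let $D$ be the class of bi-degree $(a,b)$ on $Q$, with $a,b\ge2$. Then
\[
W_{D,0}>W_{D,1}>\dots>W_{D,a+b-1}>0 .
\]
\end{theorem}

If $\min(a,b)=1$, all these numbers equal $1$. Thus the conjecture holds
for every ample class on $Q$.

The proof has two steps. First we obtain a recursion which has the shape
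of Kontsevich's formula and involves real invariants only
(Theorem~\ref{key}). For plane curves of degree $d$ it reads
\begin{equation}\label{plane}
3W_{d,m}+(r-5)W_{d,m+1}=\frac12
\sum_{\substack{d_1+d_2=d\\ m_1+m_2=m}}
d_1d_2\binom{r-1}{r_1}\binom{m}{m_1}W_{d_1,m_1}W_{d_2,m_2},
\end{equation}
where $r=3d-1-2m\ge2$ and $r_1=3d_1-1-2m_1$. Then we combine this recursion
with Solomon's relations, in which on $Q$ all complex terms have the same
sign. The result is an expression for $W_{D,m}-W_{D,m+1}$ as a sum of
nonnegative terms. No tropical geometry is used, and the positivity is
recovered in the course of the induction.

The recursion comes from a classical fact of Dubrovin's theory of
Frobenius manifolds \cite{Du}: the intersection form is constant on
periods. It is therefore a relative of the genus zero Virasoro constraints
\cite{DZ} and of their open version \cite{BB}. Solomon's relations were
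studied in the language of Frobenius manifolds by Alcolado \cite{Al}.
Recursions without complex terms were obtained by Finashin and Kharlamov
for certain sums of sign-twisted Welschinger numbers over many divisor
classes; see \cite{FK} and the references there.

Our sign argument is specific to the hyperboloid. It does not decide which
invariants of the plane vanish, nor whether the Welschinger and
Gromov--Witten bounds are attained.

Section~\ref{sec2} contains the recursion and its proof. In
Section~\ref{sec3} we give examples on the hyperboloid, rewrite the
relations as identities between weighted sums, and prove
Theorem~\ref{main}.

\section{A recursion with real terms only}\label{sec2}

\subsection{Notations}

Throughout, $\Sigma$ is $\PP^2$, $Q$, or the plane $P_k$ blown up at
$k=1,2,3$ general real points, with the tautological real structure. Its
canonical class is $K$ and its Euler characteristic is $e(\Sigma)$. On
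$P_k$ we write $L$ for the class of a line and $E_1,\dots,E_k$ for the
exceptional classes.

Put $\ell(D)=-K\cdot D-1$. Let $N_D$ be the number of irreducible complex
rational curves in $|D|$ through $\ell(D)$ generic points. Let $W_{D,m}$
count the irreducible real rational curves in $|D|$ through $m$ generic
conjugate pairs and
\[
r=\ell(D)-2m
\]
generic real points, a curve with $j$ solitary nodes having weight
$(-1)^j$. The numbers $N_D$ and $W_{D,m}$ are set to zero if $|D|$ contains
no irreducible rational curve, or if a number of points is negative.

Choose a basis $H_1,\dots,H_n$ of $\operatorname{Pic}(\Sigma)\otimes\QQ$
consisting of integral nef classes, and put
$q^D=\prod_i q_i^{H_i\cdot D}$. The generating series
\[
\Omega=\sum_{D,m}W_{D,m}\frac{s^r}{r!}\frac{t^m}{m!}\,q^D,\qquad
\Phi=\sum_D(-1)^{\ell(D)+1}2^{\ell(D)-3}N_D
\frac{t^{\ell(D)}}{\ell(D)!}\,q^{2D}
\]
lie in $\QQ[[s,t,q_1,\dots,q_n]]$. Denote by $\KK$ the fraction field of this
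ring. Subscripts of $\Omega$ and $\Phi$ stand for the derivations
$\partial_s$, $\partial_t$ and $\partial_i=q_i\,\partial/\partial q_i$.

Latin indices $i,j,k,l$ run over $1,\dots,n$, Greek indices run over the
symbols $0,1,\dots,n,t$, and repeated upper and lower indices are summed.
Let $\epsilon_0=1$, $\epsilon_i=H_i$, $\epsilon_t=[\mathrm{pt}]$ be the basis
of $H^*(\Sigma)$, and $\eta$ the Poincar\'e pairing. Define a symmetric tensor
by
\[
c_{0\alpha\beta}=\eta_{\alpha\beta},\qquad
c_{\alpha\beta\gamma}=\Phi_{\alpha\beta\gamma}\quad(\alpha,\beta,\gamma\ne0),
\]
and put $c_{\alpha\beta}^\mu=c_{\alpha\beta\gamma}\eta^{\gamma\mu}$. These are the
structure constants of the big quantum cohomology after the substitution
$t\mapsto2t$, $q^D\mapsto(-1)^{K\cdot D}q^{2D}$. Hence the product
$\epsilon_\alpha*\epsilon_\beta=c_{\alpha\beta}^\mu\epsilon_\mu$ on
$H^*(\Sigma)\otimes\KK$ is associative \cite{KM}. It is also commutative,
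has unit $\epsilon_0$, and satisfies $\eta(u*v,w)=\eta(u,v*w)$.

\subsection{Solomon's relations}

For $\alpha,\beta\ne0$ consider the equation
\begin{equation}\label{sol}
\Omega_{\alpha s}\Omega_{\beta s}-\Omega_{\alpha\beta}\Omega_{ss}
=\eta_{\alpha\beta}\Omega_{ts}+\Phi_{\alpha\beta k}\eta^{kl}\Omega_{ls}
+\Phi_{\alpha\beta t}.
\end{equation}

\begin{theorem}[announced by Solomon, proved by Chen \cite{Ch}]\label{chen}
Equation \eqref{sol} holds for $\alpha,\beta\in\{1,\dots,n\}$.
\end{theorem}

With our signs and normalization, the coefficients of \eqref{sol} are
exactly the relations (SWDVV1) of \cite[Theorem 1]{CZ}. Note that complex
conjugation acts on $H_2(\Sigma)$ by $-1$. We also need the remaining
cases of \eqref{sol}. They belong to the open WDVV system; for
completeness we deduce them from Theorem~\ref{chen} in \S\ref{ext}.

\begin{lemma}\label{all}
If $\Sigma\ne\PP^2$, then \eqref{sol} holds for all $\alpha,\beta\ne0$.
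\end{lemma}

\subsection{Key formula}

\begin{theorem}\label{key}
Let $m\ge0$ and $r=\ell(D)-2m\ge2$. Then
\begin{multline}\label{rec}
e(\Sigma)\,W_{D,m}+(r-5)\,W_{D,m+1}\\
=\frac12\sum_{\substack{D_1+D_2=D\\ m_1+m_2=m}}(D_1\cdot D_2)
\binom{r-1}{r_1}\binom m{m_1}W_{D_1,m_1}W_{D_2,m_2},
\end{multline}
where $r_1=\ell(D_1)-2m_1$ and the sum is over ordered decompositions.
\end{theorem}

\noindent\textbf{Remarks.}
(1) By induction on $\ell(D)$ and $r$, the formula expresses all
Welschinger invariants of $\Sigma$ through those with at most one real
point.

(2) For plane quartics and $m=0$, formula \eqref{plane} reads
\[
3\cdot240+6\cdot144=3\tbinom{10}{2}\cdot8+2\tbinom{10}{5}.
\]
For $d=7$ and $m=9$, the values of \cite{ABL}, one of which is negative,
give
\[
3\cdot11776-3\cdot(-14336)=6\tbinom91\cdot1024+10\tbinom92\cdot64 .
\]

\subsection{Proof of the key formula (Theorem \ref{key})}

We assume first that $\Sigma\ne\PP^2$, so that $n\ge2$. The plane is
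treated at the end.

\subsubsection{Change of variable}

We replace $s$ by $\lambda=\Omega_s$. Formally, since $\Omega_{ss}\neq0$, we
can define derivations of $\KK$ by
\[
\nabla_0=-\Omega_{ss}^{-1}\partial_s,\qquad
\nabla_\alpha=\partial_\alpha+\Omega_{\alpha s}\nabla_0\quad(\alpha\ne0).
\]
Then $\nabla_0\lambda=-1$, and $\nabla_\alpha\lambda=0$ for $\alpha\ne0$. The
commutator of any two of them is a multiple of $\partial_s$ which kills
$\lambda$. Hence they commute. Put $v_\alpha=\nabla_\alpha(\Omega-s\lambda)$,
that is,
\[
v_0=s,\qquad v_\alpha=\Omega_\alpha\quad(\alpha\ne0).
\]
The tensor
\[
F_{\alpha\beta}=\nabla_\alpha v_\beta-c_{\alpha\beta}^\mu\nabla_0v_\mu
\]
is symmetric, and $F_{0\beta}=0$. For $\alpha,\beta\ne0$, equation \eqref{sol}
says precisely that $F_{\alpha\beta}=0$.

Write $-K=\kappa^iH_i$ and put
$\cE=\frac12\kappa^i\partial_i-t\partial_t-\frac12s\partial_s$. Then
$\cE\Omega=\frac12\Omega$, $\cE\Phi=\Phi$ and $\cE\lambda=\lambda$. It follows
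that
\begin{gather}
\cE v_0=-\tfrac12v_0,\qquad \cE v_i=\tfrac12v_i,\qquad
\cE v_t=\tfrac32v_t,\label{wv}\\
\cE F_{it}=\tfrac32F_{it},\qquad \cE F_{tt}=\tfrac52F_{tt}.\label{wF}
\end{gather}

\subsubsection{Proof of Lemma \ref{all}}\label{ext}

We use two elementary facts.

(a) If $\eta_{ij}f_k=\eta_{ik}f_j$ for all $i,j,k$, then all $f_k$ vanish.
Indeed, contraction with $\eta^{ij}$ gives $nf_k=f_k$.

(b) An element $f\in\KK$ expands as a Laurent series in any one variable.
Therefore $\partial_j^2f=0$ implies $\partial_jf=0$, and the rational
eigenvalues of $t\partial_t$ on $\KK$ are integers.

The tensor
\begin{align*}
S_{\alpha\beta\gamma}&:=\nabla_\gamma F_{\alpha\beta}
+c_{\alpha\beta}^\mu\nabla_0F_{\mu\gamma}\\
&\phantom{:}=\nabla_\gamma\nabla_\alpha v_\beta
-(\nabla_\gamma c_{\alpha\beta}^\mu)\nabla_0v_\mu
-c_{\alpha\beta}^\mu c_{\mu\gamma}^\nu\nabla_0^2v_\nu
\end{align*}
is totally symmetric, since each term of the second line is. For the last
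term this is the associativity.

We know that $F_{ij}=0$. Hence $S_{ijk}=\eta_{ij}\nabla_0F_{tk}$, and (a) gives
$\nabla_0F_{tk}=0$. Now $S_{itj}=S_{ijt}$ becomes
\[
\partial_jF_{it}=\eta_{ij}h,\qquad h=\nabla_0F_{tt}.
\]
Applying $\partial_k$ and using (a), we get $\partial_kh=0$. Thus
$\partial_j^2F_{it}=0$. By (b), $\partial_jF_{it}=0$, and so $h=0$. Then
\eqref{wF} reads $-t\partial_tF_{it}=\frac32F_{it}$, which forces $F_{it}=0$.

Finally, $S_{tti}=S_{tit}$ gives $\partial_iF_{tt}=0$, and $h=0$ means
$\partial_sF_{tt}=0$. So $-t\partial_tF_{tt}=\frac52F_{tt}$, and $F_{tt}=0$. \qed

\subsubsection{A first integral}

Define $v\in H^*(\Sigma)\otimes\KK$ by $\eta(v,\epsilon_\alpha)=v_\alpha$, and
denote $\nabla_0$ by a dot. Lemma~\ref{all} states that
\[
\nabla_\alpha v=\epsilon_\alpha*\dot v .
\]
By \eqref{wv} we have $\cE v=\Lambda v$, where $\Lambda$ is a constant diagonal
operator. Since $-\frac12+\frac32=\frac12+\frac12=1$, the adjoint of $\Lambda$
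with respect to $\eta$ is $1-\Lambda$.

Put $G^0=-\lambda$, $G^i=\kappa^i/2$, $G^t=-t$, and
$G=G^\alpha\epsilon_\alpha$. Then $\cE=G^\alpha\nabla_\alpha$, because the
difference is a multiple of $\partial_s$ which kills $\lambda$. Also
$\dot G=\epsilon_0$. Hence
\[
\Lambda v=G*\dot v,\qquad (\Lambda-1)\dot v=G*\ddot v .
\]
For $I=\eta(\dot v,\Lambda v)$ and any $\alpha$ we obtain
\begin{align*}
\nabla_\alpha I&=\eta(\epsilon_\alpha*\ddot v,\,G*\dot v)
+\eta\bigl(\dot v,\,\Lambda(\epsilon_\alpha*\dot v)\bigr)\\
&=\eta\bigl((\Lambda-1)\dot v,\,\epsilon_\alpha*\dot v\bigr)
+\eta\bigl((1-\Lambda)\dot v,\,\epsilon_\alpha*\dot v\bigr)=0 .
\end{align*}
So all partial derivatives of $I$ vanish, and $C=-2I$ is a rational number.
Writing out $I$, we get
\[
C\,\Omega_{ss}=3\Omega_t-s\Omega_{ts}
+\tfrac12\,\partial_s\bigl(\eta^{ij}\Omega_i\Omega_j\bigr).
\]
The coefficient of $s^{r-2}t^mq^D/\bigl((r-2)!\,m!\bigr)$ is \eqref{rec}, with
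$C$ in place of $e(\Sigma)$.

For $Q$, the case $D=(1,1)$, $m=0$ gives $C-2=2$. For $P_k$, take $D=L$ and
$m=0$. Only the decompositions $L=E_i+(L-E_i)$ contribute, and $C-3=k$. In
both cases $C=e(\Sigma)$.

\subsubsection{Case $\Sigma=\PP^2$}

Apply \eqref{rec} to $D=dL$ on $P_1$. We have $W_{dL,m}=W_{d,m}$, and also
$W_{dL-E_1,m}=W_{d,m}$ when $r\ge1$ (see \cite[\S5.2]{CZ}). A contributing
decomposition either consists of two multiples of $L$ or is
$E_1+(dL-E_1)$. The latter adds $W_{d,m}$ to the right-hand side. Since
$e(P_1)=4$, this proves \eqref{plane}. \qed

\section{Data containing imaginary points on the hyperboloid}\label{sec3}

From now on $\Sigma=Q$. We take the two rulings as $H_1,H_2$, numbered so that
$q^{(a,b)}=q_1^aq_2^b$. Since $\ell(a,b)=2a+2b-1$ is odd, \emph{all
coefficients of $\Phi$ are nonnegative}.

\subsection{Examples}

All invariants equal $1$ for the rulings and for the classes with
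$\min(a,b)=1$. They vanish for the classes $(a,0)$ and $(0,a)$ with
$a\ge2$. The next values are as follows (cf.\ \cite{IKS,CZ}).
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
$m$&0&1&2&3&4&5\\\hline
$(2,2)$&8&6&4&2&&\\
$(3,2)$&48&32&20&12&8&\\
$(3,3)$&1086&606&318&158&78&46\\\hline
\end{tabular}
\end{center}

The differences along a row have an enumerative meaning. By Welschinger's
wall-crossing formula \cite{W1}, $W_{D,m}-W_{D,m+1}$ is twice the invariant
$W_{D-2E,m}$ of $Q$ blown up at a real point, $E$ being the exceptional
class. So Theorem~\ref{main} has the following consequence.

\begin{corollary}
Let $a,b\ge2$. Take a real point $p\in Q$ and a real configuration of
$2a+2b-3$ further points, all in general position, with any number of
conjugate pairs. Then some real rational curve of bi-degree $(a,b)$ passes
through the configuration and has a double point at $p$.
\end{corollary}

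\subsection{Weighted sums}

Fix $D=(a,b)$ with $a\ge b\ge2$, and $m$ with $0\le m\le a+b-2$. Put
\[
R=r-1=2a+2b-2-2m,\qquad M=R+m .
\]
The number $R$ is even and positive.

A \emph{splitting} is an ordered decomposition
$(a,b,m)=(a_1,b_1,m_1)+(a_2,b_2,m_2)$ into nonnegative integer triples with
$r_i=2a_i+2b_i-1-2m_i\ge1$. Note that $r_1+r_2=R$. For a function $f$ of
splittings put
\[
\av f=\sum\binom R{r_1}\binom m{m_1}W_{(a_1,b_1),m_1}W_{(a_2,b_2),m_2}\;f .
\]
The weights are symmetric in the two summands. We use the functions
\begin{gather*}
\rho=\frac{r_1}R,\qquad x=\frac{a_1}a,\qquad y=\frac{b_1}b,\\
X=x-\rho,\qquad Y=y-\rho,\qquad Z=m_1-m\rho,\qquad A=1-2\rho,
\end{gather*}
and write $\bar\rho=1-\rho$, $\bar x=1-x$, $\bar y=1-y$. The definitions of
$r_1$ and $R$ give
\begin{equation}\label{lin}
A=2aX+2bY-2Z .
\end{equation}

For a function $g$ of nonzero effective classes $D'=(a',b')$ put
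\[
[g]=\sum_{D'}2^{\ell'-1}(D'\cdot D_0)\binom m{\ell'}
N_{D'}W_{D_0,m-\ell'}\;g(D'),
\]
where $\ell'=\ell(D')$, and $D_0=D-2D'$ is required to be effective and
nonzero. If $R=2$ and $a,b$ are both even, add to this sum the term
$2^{\ell'-2}N_{D'}\,g(D')$ with $D'=D/2$. Here we use the functions
$x'=2a'/a$ and $y'=2b'/b$, which satisfy
\begin{equation}\label{lin2}
0\le x',y'\le1,\qquad ax'+by'=\ell'+1 .
\end{equation}
Finally, put
\[
\sigma=\frac{\av{\rho\bar\rho}}{R-1},\qquad T=\frac2{ab}W_{D,m+1},\qquad
\Delta=\frac8{ab}\bigl(W_{D,m}-W_{D,m+1}\bigr).
\]
Since $D_1\cdot D_2=ab(x\bar y+y\bar x)$, Theorem~\ref{key} takes the form
\begin{equation}\label{Delta}
\Delta+RT=\av{x\bar y+y\bar x}=\av{2\rho\bar\rho+A(X+Y)-2XY}.
\end{equation}

\begin{lemma}\label{mom}
For every $R\ge2$,
\begin{equation}\label{m1}
\av{X^2}=\sigma-[x'^2],\qquad \av{Y^2}=\sigma-[y'^2],\qquad
\av{XY}=\sigma-T-[x'y'].
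\end{equation}
If $R\ge4$, then moreover
\begin{align}
\av{XZ}&=m\sigma-[x'\ell'],&\av{YZ}&=m\sigma-[y'\ell'],\label{m2}\\
\av{AX}&=(R+2)\sigma-2bT-2[x'],&\av{AY}&=(R+2)\sigma-2aT-2[y'],\label{m3}\\
\av{Z^2}&=m\bigl(m+\tfrac23R\bigr)\sigma-\bigl[\ell'^2+\tfrac13\ell'\bigr],&
\av{AZ}&=m\bigl(2-\tfrac13R\bigr)\sigma-\tfrac43[\ell'].\label{m4}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\{1,2,t\}$. Denote by $u,w$ the corresponding members of
$(a,b,m)$, and by $u',w'$ those of $(2a',2b',\ell')$. Put $\delta=1$ if
$\alpha=\beta=t$, and $\delta=0$ otherwise. Multiply \eqref{sol} by $s^2$, and
by $t$ for each index equal to $t$. The coefficient of
$s^Rt^mq^D/(R!\,m!)$ is
\begin{multline}\label{coef}
\bigl\langle u_1w_2r_1r_2-(u_1w_1-\delta m_1)r_2(r_2-1)\bigr\rangle\\
=R(R-1)\Bigl(\eta_{\alpha\beta}W_{D,m+1}+\tfrac12[u'w'-\delta\ell']\Bigr).
\end{multline}
The term $\Phi_{\alpha\beta t}$ contributes only for $R=2$. In that case we take
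only $\alpha,\beta\in\{1,2\}$, and this term gives the extra summand of $[g]$.

Put $U=u_1-u\rho$ and $V=w_1-w\rho$. We have the identities
\begin{gather*}
(u_1w_2+u_2w_1)r_1r_2-u_1w_1r_2^2-u_2w_2r_1^2=-R^2UV,\\
u_1w_1r_2+u_2w_2r_1=R(uw\rho\bar\rho+UV),\\
m_1r_2(r_2-1)+m_2r_1(r_1-1)=mR(R-2)\rho\bar\rho+R(R-1)AZ .
\end{gather*}
After symmetrization, \eqref{coef} therefore becomes
\[
uw\,\sigma-\av{UV}+\delta\bigl(m(R-2)\sigma+\av{AZ}\bigr)
=2\eta_{\alpha\beta}W_{D,m+1}+[u'w'-\delta\ell'].
\]
The cases with $\delta=0$ are \eqref{m1} and \eqref{m2}. Together with
\eqref{lin} and \eqref{lin2} they give \eqref{m3} and
\[
\av{AZ}+2\av{Z^2}=m(R+2m+2)\sigma-2[\ell'^2+\ell'].
\]
The case $\delta=1$ reads
\[
\av{Z^2}-\av{AZ}=m(m+R-2)\sigma-[\ell'^2-\ell'].
\]
Solving the last two equations gives \eqref{m4}.
\end{proof}

We now express $\Delta$ in three ways, each adapted to a range of $m$. Put
\[
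\psi=m_1\bar y^2+m_2y^2,\qquad
\theta=\bigl(\tfrac M2-a\bigr)x'+\bigl(\tfrac M2-b\bigr)y' .
\]

\begin{lemma}\label{squares}
If $R=2$, then
\begin{equation}\label{c0}
\Delta=2[x'y'].
\end{equation}
If $R\ge4$, then
\begin{equation}\label{c1}
\begin{split}
M\Delta={}&\bigl\langle(MX+MY-2Z)^2+2\psi\bigr\rangle\\
&+2\bigl[2\theta(\theta+1)+y'(2\theta+2-Ry')\bigr]
\end{split}
\end{equation}
and
\begin{equation}\label{c2}
\begin{split}
2a\Delta={}&\bigl\langle(A+(R-2)Y)^2+2\psi+2(m-2b+2)\,y\bar y\bigr\rangle\\
&+R\bigl[2y'+(R-4)y'^2\bigr].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
If $R=2$, then $r_1=r_2=1$, so $A=0$ and $\sigma=\av{\rho\bar\rho}$. Thus
\eqref{c0} follows from \eqref{Delta} and \eqref{m1}.

Let $R\ge4$. Substituting \eqref{m1} and \eqref{m3} in \eqref{Delta}, we get
\begin{equation}\label{D2}
\Delta=4R\sigma-2MT-2[x'+y'-x'y'].
\end{equation}
We have $\psi=m\rho\bar\rho+AZ-2YZ+mY^2$, and
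$Mx'+My'-2\ell'=2(\theta+1)$ by \eqref{lin2}. Hence Lemma~\ref{mom} gives
\begin{align*}
\av{(MX+MY-2Z)^2}&=\bigl(4R^2+\tfrac83mR\bigr)\sigma-2M^2T
-\bigl[4(\theta+1)^2+\tfrac43\ell'\bigr],\\
\av{2\psi}&=\tfrac43mR\,\sigma-\bigl[\tfrac83\ell'-4y'\ell'+2my'^2\bigr].
\end{align*}
Subtract both from $M$ times \eqref{D2}. The terms with $\sigma$ and $T$
cancel, and there remains
\[
\bigl[4(\theta+1)^2-2(Mx'+My'-2\ell')+2y'(Mx'+my'-2\ell')\bigr].
\]
Since $Mx'+my'-2\ell'=2\theta+2-Ry'$, this proves \eqref{c1}.

For \eqref{c2}, use $2a_i=r_i+1+2m_i-2b_i$ and
$m_1\bar y+m_2y=\psi+my\bar y$ to obtain
\[
2a(x\bar y+y\bar x)=R(2\rho\bar\rho+AY)+1+2\psi+2(m-2b)y\bar y .
\]
From $A^2+4\rho\bar\rho=1$ and $y\bar y=\rho\bar\rho+AY-Y^2$ we also get
\[
(A+(R-2)Y)^2+4y\bar y=1+2RAY+R(R-4)Y^2 .
\]
So the function inside $\av{\ }$ in \eqref{c2} equals
\[
2a(x\bar y+y\bar x)+RAY+R(R-4)Y^2-2R\rho\bar\rho .
\]
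Apply \eqref{Delta}, \eqref{m1} and \eqref{m3}. Again $\sigma$ and $T$ cancel,
and the weighted sum of this function is $2a\Delta-R[2y'+(R-4)y'^2]$.
\end{proof}

For example, let $D=(3,2)$ and $m=1$, so that $R=6$, $M=7$ and $\Delta=16$.
Then \eqref{c1} reads $112=\frac{976}9+\frac{32}9$, and \eqref{c2} reads
$96=96+0$.

\subsection{Proof of Theorem \ref{main}}

We argue by induction on $a+b$, and by symmetry assume $a\ge b\ge2$. By the
induction hypothesis and the initial values above, all invariants of
smaller total degree are nonnegative, and those of ample classes are
positive. Hence, for every $0\le m\le a+b-2$, the sums $\av{\ }$ and $[\ ]$
have nonnegative weights. The splitting
\[
\xi_0:\qquad (a,b,m)=(0,1,0)+(a,b-1,m)
\]
has the positive weight $R\,W_{(a,b-1),m}$. At $\xi_0$ we have $x=0$ and
$y=1/b\in(0,1)$.

By \eqref{m1},
\[
2T=\av{(x-y)^2}+[(x'-y')^2]>0 .
\]
Thus $W_{D,m+1}>0$. It remains to show that $\Delta>0$.

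\subsubsection{Case $R=2$}

Take $D'=(\lfloor a/2\rfloor,\lfloor b/2\rfloor)$. Then $x'y'>0$ and
$N_{D'}\ge W_{D',0}>0$. If $D=2D'$, this class gives the extra summand of
$[\ ]$. Otherwise $D_0=(a_0,b_0)$ is one of $(1,0)$, $(0,1)$, $(1,1)$, and
$m-\ell'=a_0+b_0-1$. So $D'\cdot D_0>0$ and $W_{D_0,m-\ell'}=1$. In both cases
$D'$ has positive weight, and $\Delta>0$ by \eqref{c0}.

\subsubsection{Case $R\ge4$, $m\ge2b-2$}

All terms on the right of \eqref{c2} are nonnegative. Since $m>0$, we have
$\psi>0$ at $\xi_0$. Hence $\Delta>0$.

\subsubsection{Case $R\ge4$, $m\le2b-2$}

Here
\[
M-2a=2b-2-m\ge0,\qquad M-2b=2a-2-m\ge\tfrac12(R-2),
\]
the last inequality because $a\ge b$. Therefore $4\theta\ge(R-2)y'\ge0$.
Using $0\le y'\le1$, we get
\[
2\theta(\theta+1)+y'(2\theta+2-Ry')\ \ge\ 4\theta y'+2y'^2-Ry'^2\ \ge\ 0 .
\]
So all terms on the right of \eqref{c1} are nonnegative. If $m>0$, then
$\psi>0$ at $\xi_0$. If $m=0$, then at $\xi_0$ we have $Z=0$ and
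$X+Y=\frac1b-\frac1{a+b-1}>0$. In either case $\Delta>0$, which completes the
induction. \qed

\end{document}
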